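\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{cor}[theorem]{Corollary}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\OGr}{OGr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\bR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\la}{\lambda}
\newcommand{\ph}{\varphi}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\an}[1]{\langle #1\rangle}

\title{Tropical flag varieties of classical type}
\author{Claude}
\date{Autonomous unpublished manuscript}

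\begin{document}

\begin{abstract}
We describe, in every rank, the tropicalizations of the spinor-helicity variety $\Fl(2,n-2;n)$ and of the orthogonal Grassmannian of lines, which is the adjoint variety of types B and D. Both are explicit spaces of phylogenetic trees, with tropical bases of degree four and three respectively. We find equations for all their initial degenerations and show that the spinor-helicity variety is sch\"on exactly when $n\le7$. A dichotomy for all flag varieties of classical groups follows: the tropicalization either has an explicit description of this kind, or projects onto a tropical Grassmannian of $3$-planes whose size grows with the rank.
\end{abstract}

\maketitle

\section*{Introduction}

Speyer and Sturmfels~\cite{SS} identified the tropicalization of $\Gr(2,n)$ with the space of phylogenetic trees. They also saw that $\Gr(3,n)$ behaves very differently. Its tropicalization records which matroids of rank three are realizable, so no comparable description can be expected. Few infinite families of varieties are known to lie on the good side of this divide. One was recently found by Makhlin~\cite{Mak}: the cluster variety of finite type C tropicalizes to the space of axially symmetric phylogenetic trees, introduced in~\cite{CM}.

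The Grassmannian $\Gr(2,n)$ is the basic example of both a cluster variety and a flag variety, and flag varieties are a principal source of cluster structures of infinite type~\cite{GLS}. In this paper we determine how far the description by trees extends among the flag varieties of classical groups. Earlier work covers small Grassmannians and spinor varieties~\cite{SS,Rin}, flags in spaces of dimension at most five~\cite{BLMM,BEZ}, flags obtained from $\Gr(2,n)$ or its dual by adding a point or a hyperplane~\cite{MS,BEZ,MSch}, and the symplectic Grassmannian of lines~\cite{BO}. Outside the classical types, the case of $G_2$ was recently computed in~\cite{JKSV}.

Two infinite families turn out to be missing from this list. The first is $\Fl(2,n-2;n)$, the \emph{spinor-helicity variety}~\cite{EPS}, which is the kinematic space of $n$ massless particles in four dimensions. Its tropicalization for $n=5$ was derived in~\cite{BDG} from an isomorphism with $\Gr(3,6)$. The second is the \emph{orthogonal Grassmannian} $\OGr(2,N)$, the projectivized minimal nilpotent orbit of $\mathfrak{so}_N$.

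We treat the two together. Each is given by one equation $P_1+\dots+P_n=0$ in a vector space of dimension $d$, where $d=4$ for the first and $d=3$ for the second. In the first case, a tropical point is a pair of trees with leaves $1,\dots,n$. In the second, it is a single tree whose leaves are grouped into $n$ pairs $\{i,\ol i\}$, with $i=\ol i$ allowed. To a $d$-element set $B\subset[n]$ we attach its \emph{volume}, an explicit piecewise linear function of the distances between its leaves. In the first case, we call $B$ \emph{symmetric} if it spans the same subtree in both trees. In the second, we call it symmetric if its three pairs span an axially symmetric tree. Leaf weights are ignored in both conditions.

\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:A}
A pair of trees, respectively a tree, lies in the tropicalization of $\Fl(2,n-2;n)$, respectively $\OGr(2,N)$, if and only if
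\begin{enumerate}[label=(\roman*)]
\item it satisfies the tropicalizations of the quadratic relations~\eqref{eq:quadrics}, and
\item either some set of maximal volume is symmetric, or the sets of maximal volume have no common element.
\end{enumerate}
\end{theorem}

As in~\cite{Mak}, the quadratic relations alone do not suffice. One obtains more relations by solving $\sum P_i=0$ with Cramer's rule in a basis of maximal volume. The obstacle is that the determinant of this basis can vanish even though its volume is large. We show that this happens precisely for symmetric sets (Lemma~\ref{lem:key}), which is how the trees of~\cite{Mak} enter the picture. In that situation, all but one of Cramer's equations can be exchanged for quadrics. Either way, we get $d$ equations that still have codimension $d$ after degeneration. We solve them by rescaling the vectors $P_i$, as Balla and Olarte~\cite{BO} did for the single equation of the symplectic case.

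This method yields the initial degenerations themselves.

\begin{theorem}[Theorems~\ref{thm:equations} and~\ref{thm:schon}]
The initial degenerations of the very affine parts of both varieties are explicit complete intersections with at most hypersurface singularities. For $\Fl(2,n-2;n)$, every singularity is a quadric cone $U_1V_1+\dots+U_mV_m=0$ up to a smooth factor, and all initial degenerations are smooth if and only if $n\le 7$.
\end{theorem}

Smoothness of the initial degenerations was proved for complete flags in dimension four in~\cite{CO}. Finally, we show that there are no further families to be found. Call a variety of flags in an $N$-dimensional space, isotropic in types B, C and D, \emph{tame} if every subspace in the flag has dimension or codimension at most two.

\begin{theorem}[Theorem~\ref{thm:dichotomy}]
A tame flag variety has an explicit tropical basis of degree at most four, and its tropicalization is the same in all characteristics other than $2$. For any other classical flag variety, a coordinate projection maps the tropicalization onto that of $\Gr(3,\lfloor N/2\rfloor)$. For $N\ge18$, tameness is equivalent to this independence of the characteristic.
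\end{theorem}

All tropicalizations are taken in the Pl\"ucker coordinates. We make no claim about the infinite set of all cluster variables, or about exceptional groups.

\subsection*{Further questions}
\begin{itemize}
\item Which of our cones have a prime homogeneous initial ideal? This would classify toric degenerations, as was done in~\cite{Mak,JKSV}.
\item What are the signed tropicalizations of the two families?
\item For which $N$ is $\OGr(2,N)$ sch\"on?
\end{itemize}

\section{Preliminaries: initial degenerations and trees}

Our reference for the general theory is~\cite{MS}. The ground field $F$ is algebraically closed, and its characteristic is not $2$ whenever orthogonal groups are involved.

Let $Z\subset(F^*)^D$ be a closed subscheme and let $w\in\bR^D$. The \emph{initial form} of a Laurent polynomial is the sum of its terms of largest weight. The initial forms of the ideal of $Z$ define the \emph{initial degeneration} $\init_wZ\subset(F^*)^D$, and $\Trop Z$ is the set of $w$ for which $\init_wZ$ is nonempty. This set supports a rational fan, and every initial degeneration occurs at an integral weight. A \emph{tropical basis} is a finite generating set of the ideal such that, for each $w\notin\Trop Z$, some member has a monomial initial form. One calls $Z$ \emph{sch\"on} if all $\init_wZ$ are smooth, see~\cite{Tev,HK}.

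Let $K=F((t^{\bR}))$. A \emph{lift} of $w$ is a point of $Z(K)$ whose coordinates have valuations $-w$. By the fundamental theorem of tropical geometry, $w$ has a lift if and only if $w\in\Trop Z$. For linear spaces there is the following criterion.

\begin{lemma}[{\cite[\S4.4]{MS}}]\label{lem:linear}
Let $U\subset K^N$ be an $r$-dimensional subspace with nonzero Pl\"ucker coordinates $p_I$. It contains a vector with valuations $-v\in\bR^N$ if and only if, for every $(r+1)$-element set $I$, the maximum of $v_a-\val p_{I\setminus a}$ over $a\in I$ is attained at least twice.
\end{lemma}

For a finite set $L$, let $Y_L$ be the variety of tuples $p_{ab}=\det(\la_a,\la_b)$, where the vectors $\la_a\in F^2$, $a\in L$, are pairwise independent. By~\cite{SS}, $\Trop Y_L$ consists of the distance functions of weighted trees with leaf set $L$. Inner edges have positive weights, while leaf edges may have any real weights. The tree is determined by its distance function, and we identify the two.

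A lift of the subtree spanned by some of the leaves extends to a lift of the whole tree. Indeed, adding a leaf amounts to choosing a vector in the row space of the matrix $(\la_a)$. The condition of Lemma~\ref{lem:linear} for this vector is the four-point condition.

\begin{lemma}\label{lem:coordinates}
Let $w\in\Trop Y_L$ and fix a leaf $l$. For $a,b\ne l$, write $p_{ab}/(p_{al}p_{bl})=y_a-y_b$, where $y$ is an affine coordinate with $y_l=\infty$. At each inner vertex, choose one leaf in every direction not leading to $l$, and take the differences $y_a-y_b$ between one of these leaves and each of the others. Then $\init_wY_L$ is open in the affine space whose coordinates are these differences and the $p_{al}$. In particular, it is smooth and irreducible.
\end{lemma}

\begin{proof}
The $p_{al}$ and all the $y_a-y_b$ are coordinates on the ambient torus, in which $Y_L$ is defined by the linear relations among the differences. An initial degeneration of a linear space is a linear space of the same dimension. The weight of $y_a-y_b$ is $-2$ times the distance from $l$ to the vertex $v$ at which the paths to $a$ and $b$ separate. Moreover, $y_a-y_b$ is a signed sum of chosen differences at $v$ and chosen differences of smaller weight. Hence the chosen differences span the linear functions on the degenerate space. Their number is $|L|-2$, which is its dimension.
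\end{proof}

From now on, $Y$ is $Y_L$ or a product of two such varieties, with coordinates $p_e$, $e\in D$. Let $w\in\Trop Y$ be integral, and let $\cA\subset F[Y][t^{\pm1}]$ be the $F[t]$-algebra generated by the $(t^{w_e}p_e)^{\pm1}$. Since $\cA/t\cA=F[\init_wY]$ is a domain, the localization of $\cA$ at $t\cA$ is a discrete valuation ring. For nonzero $f\in F(Y)$, let $\deg f$ be the integer for which $t^{\deg f}f$ is a unit of this ring. The residue of this unit is the \emph{leading part} $\wh f$. The following properties are immediate.
\begin{itemize}
\item The function $-\deg$ is a valuation, and leading parts are multiplicative. The leading part of a sum is the sum of the leading parts of its terms of top degree, unless that sum is zero.
\item The degree of a Laurent monomial is its weight, and its leading part has no zeros.
\item If $f$ is regular, then so is $\wh f$, and $f$ is represented by a Laurent polynomial whose monomials have weight at most $\deg f$. If $f$ vanishes at a lift of $w$, then $\wh f$ has a zero, namely the reduction of that lift.
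\end{itemize}

The next lemma is a standard flatness argument, compare~\cite{OP}.

\begin{lemma}\label{lem:ci}
Let $X\subset Y$ have ideal $J$. Suppose that $f_1,\dots,f_d\in J$ and $hJ\subset(f_1,\dots,f_d)$, where $h\in F[Y]$ and $\wh h$ has no zeros. If the subscheme $Z=\{\wh f_1=\dots=\wh f_d=0\}$ of $\init_wY$ is empty or has codimension $d$, then $\init_wX=Z$.
\end{lemma}

\begin{proof}
The scheme $\init_wX$ is defined by the image of $\mathcal J=J[t^{\pm1}]\cap\cA$, so it is contained in $Z$. Put $\tilde f_i=t^{\deg f_i}f_i$ and $\tilde h=t^{\deg h}h$. In the regular local ring of $\cA$ at a closed point of $Z$, the elements $\tilde f_1,\dots,\tilde f_d,t$ generate an ideal of height $d+1$, so they form a regular sequence. If $g\in\mathcal J$, then $t^s\tilde hg\in(\tilde f_1,\dots,\tilde f_d)$ for some $s$. Since $\tilde h$ is a unit in the local ring, $g$ lies in $(\tilde f_1,\dots,\tilde f_d)$ there.
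\end{proof}

\section{Two families of flag varieties}

\subsection{A common presentation}

We consider two cases.

\smallskip
\textbf{Case (S).} Let $n\ge5$ and $Y=Y_{[n]}\times Y_{[n]}$, with coordinates $\an{ij}=\det(\la_i,\la_j)$ and $[ij]=\det(\mu_i,\mu_j)$. Set
\[P_i=\la_i\otimes\mu_i\in F^2\otimes F^2,\qquad d=4.\]

\textbf{Case (O).} Let $L$ be a set of $N\ge5$ elements with an involution whose orbits are $\{i,\ol i\}$, $i\in[n]$. Any number of fixed points is allowed. Let $Y=Y_L$ and set
\[P_i=\la_i\la_{\ol i}\in\Sym^2F^2,\qquad d=3.\]

In both cases, $X\subset Y$ is defined by $\sum_iP_i=0$. In case (S), this says that the row space of $\la$ lies in the annihilator of the row space of $\mu$. In case (O), it says that the row space of $\la$ is isotropic for the form $\sum_iz_iz_{\ol i}$. Thus, up to signs of coordinates, $X$ is the very affine part of the multicone over $\Fl(2,n-2;n)$ or of the cone over $\OGr(2,N)$.

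We regard the $P_i$ as regular functions on $Y$ by choosing $\la_a=(p_{a2}/p_{12},\,p_{1a})$, and likewise for $\mu$. The sum $\sum P_i$ is a submersion on matrices of rank two, so its coordinates generate the ideal $J$ of $X$.

The torus $(F^*)^n$ acts on $Y$ and on $\init_wY$ by scaling $\la_1,\dots,\la_n$. Its $i$th factor scales $P_i$ with exponent $1$, or with exponent $2$ if $i=\ol i$ in case (O). We can therefore \emph{rescale} each $P_i$ independently by any nonzero constant.

\subsection{Determinants and relations}

For a $d$-element set $B\subset[n]$, let $\Delta_B=\det(P_b)_{b\in B}$. This nonzero function on $Y$ is defined up to sign and has classical binomial expressions. In case (S), for $B=\{i,j,k,l\}$,
\begin{equation}\label{eq:detS}
\pm\Delta_B=\an{ij}\an{kl}[il][kj]-\an{il}\an{kj}[ij][kl].
\end{equation}
In case (O), for $B=\{i,j,k\}$,
\begin{equation}\label{eq:detO}
\pm\Delta_B=p_{i\ol j}\,p_{j\ol k}\,p_{k\ol i}+p_{\ol ij}\,p_{\ol jk}\,p_{\ol ki}.
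\end{equation}
Both identities follow by expansion. The \emph{binomial expressions} of $\Delta_B$ are those obtained from~\eqref{eq:detS} by permuting the indices, or from~\eqref{eq:detO} by exchanging some of $i,j,k$ with $\ol i,\ol j,\ol k$.

Applying the Pl\"ucker relation $p_{\ol ia}p_{bi}=p_{ia}p_{b\ol i}+p_{i\ol i}p_{ab}$ once for each of $i,j,k$ turns~\eqref{eq:detO} into
\begin{equation}\label{eq:fourterm}
\pm\Delta_B=2p_{i\ol j}\,p_{j\ol k}\,p_{k\ol i}+p_{i\ol i}\,p_{\ol jk}\,p_{j\ol k}+p_{j\ol j}\,p_{\ol k\,\ol i}\,p_{ki}+p_{k\ol k}\,p_{i\ol j}\,p_{\ol ij},
\end{equation}
where $p_{aa}=0$. This is modeled on the cubic in the tropical basis of~\cite{Mak}. The binomial expressions and~\eqref{eq:fourterm} are the \emph{standard expressions} of $\Delta_B$.

Applying linear functionals to $\sum P_i$ gives two kinds of elements of $J$. The first are the quadrics
\begin{equation}\label{eq:quadrics}
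\text{(S)}\quad\sum_{i\ne k,l}\an{ki}[li]\quad(k\ne l),\qquad\qquad
\text{(O)}\quad\sum_{i:\ a\notin\{i,\ol i\}}p_{ai}\,p_{a\ol i}\quad(a\in L).
\end{equation}
The second are indexed by the $(d-1)$-element sets $A\subset[n]$:
\[s_A=\sum_{i\notin A}\Delta_{A\cup i},\qquad\text{with signs given by }\Delta_{A\cup i}=\det\big((P_j)_{j\in A},P_i\big).\]
In each of these sums, the summands have distinct characters under $(F^*)^n$. Hence their leading parts never cancel.

For $j\in A$, define a functional $\ph_j$ as follows. In case (S), choose an ordering $k,l$ of $A\setminus j$ and put $\ph_j(\la\otimes\mu)=\det(\la_k,\la)\det(\mu_l,\mu)$. In case (O), let $A\setminus j=\{k\}$ and put $\ph_j(\la\la')=\det(\la_k,\la)\det(\la_k,\la')$. Then
\begin{equation}\label{eq:monomial}
\ph_j(P_i)=0\ \text{ for }i\in A\setminus j,\qquad \ph_j(P_i)\text{ is a monomial for all other }i.
\end{equation}
The sum $q_j=\sum_i\ph_j(P_i)$ is one of the quadrics~\eqref{eq:quadrics}. By~\eqref{eq:monomial}, the $\ph_j$ together with $\det((P_j)_{j\in A},\,\cdot\,)$ form a basis of the dual space at every point of $Y$. Therefore, for every $A$,
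\begin{equation}\label{eq:generate}
J=(s_A)+(q_j\mid j\in A).
\end{equation}

\section{Volumes and the main theorem}

Let $w\in\Trop Y$. It is a pair of trees $(T,T')$ in case (S) and a tree $T$ in case (O). We write $T_B$ for the subtree spanned by the leaves $i\in B$, together with the leaves $\ol i$ in case (O).

\begin{defn}
In each binomial expression of $\Delta_B$, take the larger of the weights of its two monomials. The \emph{volume} $\vol B$ is the smallest of the resulting numbers. A $d$-element set of largest volume is called \emph{maximal}.
\end{defn}

For instance, in case (S), let $\alpha_1,\alpha_2,\alpha_3$ be the three sums of distances in the four-point condition for $T_B$. Let $\beta_1,\beta_2,\beta_3$ be the corresponding sums for $T'_B$. Then
\[\vol B=\min_{r\ne s}\ \max(\alpha_r+\beta_s,\ \alpha_s+\beta_r).\]

\begin{defn}
The set $B$ is \emph{symmetric} if the weights of the leaf edges of its subtrees can be replaced by positive ones so that
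\begin{itemize}
\item in case (S), $T_B=T'_B$;
\item in case (O), $T_B$ has an isometric involution that sends each leaf $a$ to $\ol a$ and whose fixed set is a segment or a point.
\end{itemize}
\end{defn}

When $T_B$ has six leaves, the second condition is the axial symmetry of~\cite{CM,Mak}. The following lemma gives the algebraic meaning of both definitions. Its proof is independent of the later results and is postponed to Section~\ref{sec:keyproof}.

\begin{lemma}\label{lem:key}
Let $w\in\Trop Y$.
\begin{enumerate}[label=(\alph*)]
\item If $B$ is not symmetric, then some standard expression of $\Delta_B$ has a unique monomial of largest weight, and that weight is $\vol B$.
\item If $B$ is symmetric, then $\Delta_B$ vanishes at some lift of $w$ to $Y$.
\item If $w$ is integral, then $\deg\Delta_B=\vol B$.
\end{enumerate}
In particular, $\wh\Delta_B$ has a zero if and only if $B$ is symmetric.
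\end{lemma}

\begin{theorem}\label{thm:main}
A weight $w$ lies in $\Trop X$ if and only if $w\in\Trop Y$ and
\begin{enumerate}[label=(\roman*)]
\item in each quadric~\eqref{eq:quadrics}, the largest weight is attained at least twice;
\item some maximal set is symmetric, or the intersection of all maximal sets is empty.
\end{enumerate}
\end{theorem}

\begin{example}
Take case (O) with $N=6$ and $n=3$. There is only one set $B$, so (ii) requires $T$ to be axially symmetric. Conversely, any such tree occurs for suitable leaf weights: take the lift in Lemma~\ref{lem:key}(b) and absorb the coefficients of the linear relation into the $P_i$. Modulo leaf weights, we recover the fan of~\cite{Mak} for type $\mathrm C_2$. The tree with $w_{i\ol i}=-1$ and all other $w_{ab}=0$ satisfies (i) but not (ii).
\end{example}

\begin{example}
Take case (S) with $n=6$. Give weight $-1$ to $\an{12},\an{34},[12],[34],[56]$ and weight $0$ to the other coordinates. Condition (i) holds, because one of the pairs $12$, $34$, $56$ avoids both $k$ and $l$. The maximal sets are $\{a,b,5,6\}$ with $a\in\{1,2\}$ and $b\in\{3,4\}$. None is symmetric and all contain $5$, so this pair of trees is not in $\Trop X$.
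\end{example}

\section{Proof of the main theorem and initial degenerations}

\subsection{Equations of the initial degenerations}

\begin{theorem}\label{thm:equations}
Let $w\in\Trop Y$ be integral and let $B$ be a maximal set.
\begin{enumerate}[label=(\alph*)]
\item If $B$ is not symmetric, then $\init_wX$ is defined in $\init_wY$ by the $d$ functions $\wh s_{B\setminus b}$, $b\in B$. It is smooth. It is nonempty if and only if the maximal sets have empty intersection.
\item If $B$ is symmetric, then there is $c\in B$ such that, for $A=B\setminus c$, the scheme $\init_wX$ is defined in $\init_wY$ by the $d$ functions $\wh s_A$ and $\wh q_j$, $j\in A$. It has at most hypersurface singularities. It is nonempty if and only if no $q_j$ has a monomial initial form.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $P_i=\sum_{b\in B}\kappa_{ib}P_b$ over $F(Y)$. For $i\notin B$, Cramer's rule gives $\kappa_{ib}=\pm\Delta_{(B\setminus b)\cup i}/\Delta_B$. By Lemma~\ref{lem:key}(c), we have $\deg\kappa_{ib}\le0$, with equality exactly when $(B\setminus b)\cup i$ is maximal.

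(a) By Lemma~\ref{lem:key}(a), $\wh\Delta_B$ has no zeros. Cramer's rule also shows that $\Delta_BJ$ lies in the ideal generated by the $s_{B\setminus b}$, and that
\[\wh s_{B\setminus b}=\pm\wh\Delta_B\,(1+g_b),\qquad g_b=\sum_{i\notin B,\ \deg\kappa_{ib}=0}\wh\kappa_{ib}.\]
Rescaling $P_b$ by $x$ divides $g_b$ by $x$ and fixes $g_{b'}$ for $b'\ne b$. So at any solution of the equations $g_b=-1$, their Jacobian along the torus directions indexed by $B$ is diagonal and invertible. The solution scheme is thus empty or smooth of codimension $d$, and it equals $\init_wX$ by Lemma~\ref{lem:ci}.

If one of the sums $g_b$ is empty, there is no solution. Otherwise, choose a point at which no $g_b$ vanishes and rescale the $P_b$ to get a solution.

It remains to see that the sum $g_b$ is nonempty exactly when some maximal set $B'$ avoids $b$. One direction is clear. For the other, the matrix $(\kappa_{ia})_{i\in B',a\in B}$ has entries of degree at most $0$ and determinant $\pm\Delta_{B'}/\Delta_B$ of degree $0$. So its column $b$ contains an entry of degree $0$. That entry has $i\notin B$, because $\kappa_{ib}=0$ for $i\in B\setminus b$.

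(b) By Lemma~\ref{lem:key}(b), there is a nontrivial relation $\sum_{b\in B}\gamma_bP_b=0$ at some lift of $w$. Choose $c$ with $\val\gamma_c$ smallest and put $A=B\setminus c$. Applying $\ph_j$ to the relation gives $\gamma_c\ph_j(P_c)=-\gamma_j\ph_j(P_j)$ at this lift. Both values of $\ph_j$ are monomials, so their degrees can be read off from any lift. Hence
\begin{equation}\label{eq:ineq}
\deg\ph_j(P_c)\le\deg\ph_j(P_j).
\end{equation}
In case (S), this holds for both choices of $\ph_j$. For every $i\notin A$, we have
\begin{equation}\label{eq:expand}
\frac{\ph_j(P_i)}{\ph_j(P_j)}=\kappa_{ij}+\kappa_{ic}\,\frac{\ph_j(P_c)}{\ph_j(P_j)},
\end{equation}
and this ratio has degree at most $0$. Let $C_j$ be the set of $i\notin A$ for which its degree is $0$, and let $g_j$ be the sum of the leading parts of these ratios. Then $\wh q_j$ is a monomial times $1+g_j$. For $j,k\in A$, rescaling $P_j$ by $x$ divides $g_j$ by $x$ and fixes $g_k$ if $k\ne j$.

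Next, let $C$ be the set of $i\notin A$ such that $A\cup i$ is maximal, and put $D_i=\wh\Delta_{A\cup i}$. Then $c\in C$, the function $D_c$ has a zero, and $\wh s_A=\sum_{i\in C}D_i$. Consider
\[H=\{\wh s_A=0,\ \ g_j\ne0\text{ for all }j\in A\}\subset\init_wY.\]
This locally closed hypersurface is invariant under $(F^*)^A$. The scheme $Z$ defined by $\wh s_A$ and the $\wh q_j$ is its slice $g_j=-1$. By the way the $g_j$ transform, the action map
\begin{equation}\label{eq:slice}
(F^*)^A\times Z\longrightarrow H
\end{equation}
is finite, \'etale and surjective, and in case (S) it is an isomorphism. Thus $Z$ is empty or has codimension $d$, and it has at most hypersurface singularities. By~\eqref{eq:generate} and Lemma~\ref{lem:ci}, $Z=\init_wX$.

If some $C_j$ is empty, then $q_j$ has a monomial initial form and $Z$ is empty. Suppose that all $C_j$ are nonempty. We must find a point of $H$. Start from a point $\theta\in\init_wY$ and rescale each $P_i$, $i\notin A$, by $x_i$. Then $\wh s_A$ becomes the linear form $S_\theta(x)=\sum_{i\in C}D_i(\theta)x_i$. By~\eqref{eq:monomial}, $g_j$ becomes a linear form $G_{j,\theta}(x)$ whose coefficients are monomials in $\theta$ for $i\in C_j$ and zero otherwise.

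If the $D_i$, $i\in C$, have a common zero $\theta$, then a general $x$ gives a point of $H$. Suppose they have none, so that $|C|\ge2$. For general $\theta$, all $D_i(\theta)$ are nonzero and $S_\theta$ is not proportional to any $G_{j,\theta}$. Indeed, proportionality on a dense set would make each $D_i$ a monomial multiple of $D_c$, and a zero of $D_c$ would be a common zero. A general point of the hyperplane $S_\theta=0$ therefore has all $x_i$ and all $G_{j,\theta}(x)$ nonzero. It gives a point of $H$.
\end{proof}

\subsection{The proof and a tropical basis}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both $\Trop X$ and the set in the statement are finite unions of relatively open rational cones, so it suffices to consider integral $w\in\Trop Y$. Condition (i) is necessary because the quadrics lie in $J$. If some maximal set is symmetric, then (i) is sufficient by Theorem~\ref{thm:equations}(b). If none is, then $w\in\Trop X$ is equivalent to (ii) by Theorem~\ref{thm:equations}(a).
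\end{proof}

\begin{cor}\label{cor:basis}
A tropical basis of $X$ is formed by the three-term Pl\"ucker relations, the quadrics~\eqref{eq:quadrics}, and the polynomials of degree $d$ obtained from the sums $s_A$ by writing each summand in any of its standard expressions.
\end{cor}

\begin{proof}
These polynomials generate the ideal by~\eqref{eq:generate}. Suppose that $w\in\Trop Y$ satisfies (i) but not (ii). Let $c$ lie in all maximal sets, let $B$ be one of them, and put $A=B\setminus c$. Write $\Delta_B$ as in Lemma~\ref{lem:key}(a). Write every other summand $\Delta_{A\cup i}$ of $s_A$ as a binomial whose weights are at most $\vol(A\cup i)$, which is less than $\vol B$. The resulting polynomial has a monomial initial form.
\end{proof}

\subsection{Singularities}

\begin{theorem}\label{thm:schon}
In case (S), every singularity of an initial degeneration of $X$ is, \'etale locally and up to a smooth factor, of the form $U_1V_1+\dots+U_mV_m=0$. The variety $X$ is sch\"on if and only if $n\le7$.
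\end{theorem}

\begin{proof}
Let $\theta$ be a singular point of $\init_wX$, with $w$ integral. We are in the setting of Theorem~\ref{thm:equations}(b) and keep the notation of its proof. By~\eqref{eq:slice}, $\theta$ is a singular point of $H$. Differentiating $\wh s_A$ along the torus gives $D_i(\theta)=0$ for all $i\in C$. Hence all the sets $A\cup i$, $i\in C$, are symmetric.

Write $A=\{j,k,l\}$. These leaves span a tripod in each of $T$ and $T'$, and we call the components of its complement \emph{branches}. Every $i\notin A$ lies in a branch, which is attached either at the center or on one of the three legs. For $i\in C$, symmetry says that the leg and the distance from the center are the same in $T$ and $T'$.

In the notation of Lemma~\ref{lem:coordinates}, put
\[z_i=\frac{\an{ij}\an{kl}}{\an{il}\an{kj}}=\frac{y_i-y_j}{y_k-y_j}.\]
Let $\zeta_i$ be the leading part of $z_i-1$ if $i$ is attached on the leg of $k$, and that of $z_i$ otherwise. Apply Lemma~\ref{lem:coordinates}, taking differences with $y_j$ along the path from $l$ to $j$ and with $y_k$ on the leg of $k$. It shows that
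\begin{itemize}
\item $\zeta_i$ depends only on the branch of $i$;
\item the functions belonging to distinct branches have independent differentials everywhere;
\item for two distinct branches at the same vertex, the difference of their functions has no zeros.
\end{itemize}
Define $z'_i$ and $\zeta'_i$ in the same way from $T'$. By~\eqref{eq:detS}, $\Delta_{A\cup i}=M_i(z_i-z_i')$, where $M_i=\an{il}\an{kj}[il][kj]$ up to a common sign. Thus $D_i=\wh M_i(\zeta_i-\zeta'_i)$ for $i\in C$.

Since $\zeta_i(\theta)=\zeta'_i(\theta)$, two elements of $C$ share a branch in $T$ if and only if they do in $T'$. Let $C^1,\dots,C^m$ be the resulting partition of $C$. Then
\[\wh s_A=\sum_{\nu=1}^mU_\nu V_\nu,\qquad U_\nu=\sum_{i\in C^\nu}\wh M_i,\qquad V_\nu=\zeta_i-\zeta_i'\quad(i\in C^\nu).\]
The $V_\nu$ vanish at $\theta$ and have independent differentials, so singularity forces $U_\nu(\theta)=0$ for all $\nu$. In particular, $|C|\ge2$. For $i\in C^\nu$, the torus direction that rescales $P_i$ fixes every $V_{\nu'}$ and every $U_{\nu'}$ with $\nu'\ne\nu$, while the derivative of $U_\nu$ along it is $\wh M_i\ne0$. So the $U_\nu$ and $V_\nu$ are part of a system of local coordinates at $\theta$. This proves the first claim.

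We now show that $n\ge8$. The degree of $M_i$ is constant on each $C^\nu$, and so are the degree and the leading part of $\ph_j(P_i)/M_i$. Hence the terms of $g_j$ indexed by $C^\nu$, if there are any, add up to a monomial multiple of $U_\nu$, which vanishes at $\theta$. But $g_j(\theta)=-1$, so there is an index $i\in C_j\setminus C$.

For this index, $\deg\kappa_{ic}<0$. By~\eqref{eq:ineq} and~\eqref{eq:expand}, $\deg\kappa_{ij}=0$, and $\ph_j(P_i)/\ph_j(P_j)$ has leading part $\wh\kappa_{ij}$ for both choices of $\ph_j$. The quotient of these two ratios is
\[\frac{\an{ki}\an{lj}}{\an{kj}\an{li}}\bigg/\frac{[ki][lj]}{[kj][li]}=\frac{1-z_i}{1-z_i'}.\]
Thus $1-z_i$ and $1-z'_i$ have the same leading part. As they are functions on different factors of $Y$, it is a constant. Unless $i$ is attached on the leg of $j$, the leading part of $1-z_i$ is $-\zeta_i$ or $1-\zeta_i$, and neither is constant. So some index outside $A\cup C$ is attached on the leg of $j$. The same holds for $k$ and $l$, which gives $n\ge3+2+3=8$.

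Conversely, let $n\ge8$ and split $[n]$ into four blocks of size at least two. Give $\an{ab}$ and $[ab]$ weight $-1$ if $a,b$ lie in one block, and weight $0$ otherwise. The sets meeting all four blocks have volume $0$ and are symmetric, while all other sets have negative volume. So $C$ is the block of $c$, and $\wh s_A=U_1V_1$. Choose a point with $V_1=0$, and rescale the $P_i$, $i\in C$, so that $U_1=0$. Each $C_j$ contains the rest of the block of $j$, and rescaling those vectors makes $g_j\ne0$. We obtain a singular point of $H$, and hence one of $\init_wX$.
\end{proof}

\section{The remaining classical flag varieties}

Consider the variety of flags in $F^N$ whose subspaces have dimensions in a given set $R$. In the symplectic and orthogonal cases, the subspaces are isotropic for the standard split form on coordinates $z_i,z_{\ol i}$, and $z_0$ if $N$ is odd. In the orthogonal case we assume $N\ge5$. If there are two components, we take either one, since they differ by a permutation of coordinates. We discard any Pl\"ucker coordinates that vanish identically, and let $X_R$ be the very affine part of the multicone. It is \emph{tame} if $R\subset\{1,2,N-2,N-1\}$ in type A, and if $R\subset\{1,2\}$ in the other types.

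\begin{theorem}\label{thm:dichotomy}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $X_R$ is tame, then it has a tropical basis of degree at most $4$, and $\Trop X_R$ is the same in all characteristics other than $2$.
\item Otherwise, a coordinate projection maps $\Trop X_R$ onto the tropicalization of the cone over $\Gr(3,h)$, where $h=\lfloor N/2\rfloor$. If $N\ge18$, then $\Trop X_R$ differs in characteristics $0$ and $3$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Put $R'=R\setminus\{1,N-1\}$. If $R'$ is empty, then $X_R$ is a torus or a quadric hypersurface in one. Otherwise, the flags of type $R'$ form $\Gr(2,N)$, its dual, the symplectic Grassmannian of lines, or one of our two families. For the first two, the Pl\"ucker relations are a tropical basis~\cite{SS}. For the third, one adds $\sum_ip_{i\ol i}$, as shown in~\cite{BO}: if its largest weight is attained twice, rescaling a lift by units makes the sum vanish. For our two families, use Corollary~\ref{cor:basis}.

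To pass from $R'$ to $R$, one chooses a vector in the smallest subspace, or a covector in the annihilator of the largest one, or both. These choices are independent. By Lemma~\ref{lem:linear}, their possible valuations are cut out by the bilinear incidence relations, which we add to the basis. None of the resulting tropical conditions involves the characteristic.

(b) There is $r\in R$ with $3\le r\le h$, after dualizing if necessary in type A. Let $E$ and $\ol E$ be the coordinate subspaces on $1,\dots,h$ and $\ol1,\dots,\ol h$, regarded as dual to each other. In type A, use any two disjoint sets of $h$ coordinates. Put $I_0=\{1,\dots,r-3\}$, and let $U$ be the $r$-dimensional member of the flag. The coordinates $p_{I_0\cup I}$, for triples $I\subset\{\ol1,\dots,\ol h\}$, are the Pl\"ucker coordinates of the projection to $\ol E$ of
\[U\cap\{z_a=0\mid a\in I_0\}.\]

We claim that this map to $\Gr(3,h)$ is dominant. Let $W\subset\ol E$ be a general $3$-dimensional subspace. Its annihilator in $E$ has dimension $h-3\ge r-3$ and contains a subspace $W'$ that projects isomorphically onto $F^{I_0}$. Then $U=W\oplus W'$ is isotropic when required, extends to a flag, and maps to $W$. So the map is dominant, on a suitable component if there are two. Tropicalization commutes with dominant monomial maps~\cite[Corollary~3.2.13]{MS}, which proves the first claim.

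The second claim follows by a standard argument, compare~\cite{SS}. The rank function of a rank three matroid, restricted to triples, lies in $\Trop\Gr(3,h)$ if and only if the matroid is realizable over $F$. Indeed, a lift reduces to a realization, and adding $t$ times a general matrix to a realization gives a lift, up to a common scalar. For $h\ge9$, apply this to the ternary Reid geometry with $h-9$ loops added. That geometry has nine elements and is realizable exactly in characteristic $3$, see~\cite[Appendix]{Oxl}.
\end{proof}

\section{Proof of Lemma~\ref{lem:key}}\label{sec:keyproof}

(a) If the two monomials of some binomial expression have different weights, then the larger weight equals $-\val\Delta_B$ at any lift. The larger weight in any other binomial expression is an upper bound for that number. So this weight is $\vol B$, and we are done. We may therefore assume that in every binomial expression the two weights are equal.

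In case (S), this means that $\alpha_r-\beta_r$ does not depend on $r$. These two linear conditions on the six differences of distances define a four-dimensional space. It contains all changes of leaf weights, and hence consists of them. So $B$ is symmetric, and there is nothing to prove.

In case (O), put $\tau_{ab}=w_{ab}-w_{\ol a\,\ol b}$ for leaves $a,b$ of $T_B$ in different orbits. Set $\sigma_a^b=(\tau_{ab}+\tau_{a\ol b})/2$. This number changes sign under $a\mapsto\ol a$ and is unchanged under $b\mapsto\ol b$, and $\tau_{ab}=\sigma_a^b+\sigma_b^a$. For $a,b,c$ in three different orbits, our assumption reads
\[0=\tau_{a\ol b}+\tau_{b\ol c}+\tau_{c\ol a}=(\sigma_a^b-\sigma_a^c)+(\sigma_b^c-\sigma_b^a)+(\sigma_c^a-\sigma_c^b).\]
Replacing $a$ by $\ol a$ changes the sign of the first bracket only. Hence $\sigma_a^b=\sigma_a^c$, and we call this number $\sigma_a$. Subtract $\sigma_a/2$ from the weight of each leaf edge $a$, and add a large constant to all leaf weights. Now $T_B$ is a metric tree with $w_{ab}=w_{\ol a\,\ol b}$ for all leaves $a,b$. Since a tree is determined by these distances, $a\mapsto\ol a$ extends to an isometric involution.

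The fixed set of this involution is a nonempty subtree. As $B$ is not symmetric, the fixed set has a branch point $v$. Three components of $T_B\setminus v$ are then invariant, so each contains exactly one of the three orbits. Paths between different orbits pass through $v$. Consequently all monomials in the binomial expressions have the same weight, which is $\vol B$. For $i\ne\ol i$, the path from $i$ to $\ol i$ stays at positive distance from $v$. Each of the last three terms of~\eqref{eq:fourterm} is therefore zero or has smaller weight than the first. These comparisons are unaffected by changes of leaf weights. Since $2\ne0$ in $F$, the expression~\eqref{eq:fourterm} has the required property.

(b) Lifts extend from subtrees, and leaf weights can be adjusted by multiplying the vectors by powers of $t$. So it suffices to lift the subtrees spanned by $B$ up to leaf weights.

In case (S), take a lift $(\la_b)_{b\in B}$ of $T_B=T'_B$ and put $\mu_b=\la_b$. The four vectors $P_b$ lie in the three-dimensional space of symmetric tensors, so $\Delta_B=0$.

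In case (O), call the fixed set of the involution the axis. The components of its complement are exchanged in pairs, and we keep one from each pair. If an end of the axis is not already a leaf, attach an auxiliary leaf there. If the axis is a point, attach two. Lift the resulting tree to points $z_a\in\mathbb P^1(K)$, placing the two leaves at the ends of the axis at $0$ and $\infty$.

For leaves $a$ in one component, the $z_a$ have a common leading term, whose valuation records the point of attachment to the axis. Multiplying the points of each component by its own general constant leaves the tree unchanged. We may thus assume that leading coefficients of different components are neither equal nor opposite. Put $z_{\ol a}=-z_a$. Since the characteristic is not $2$, this attaches a separate mirror copy of each component at the same point of the axis. After forgetting the auxiliary leaves, we have a lift of $T_B$. Each $P_b$ is proportional to $e_1^2-z_b^2e_2^2$, to $e_1^2$, or to $e_2^2$, where $e_1,e_2$ is the standard basis. The three vectors lie in a plane, so $\Delta_B=0$.

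(c) The binomial expressions give $\deg\Delta_B\le\vol B$, and (a) gives equality when $B$ is not symmetric. Suppose that the inequality is strict at $w$. Then $\Delta_B$ is represented by a Laurent polynomial all of whose monomials have weight less than $\vol B$. By continuity of the volume, the same holds for all $w'\in\Trop Y$ near $w$.

By (b), the weights for which $B$ is symmetric lie in the tropicalization of the hypersurface $\{\Delta_B=0\}\subset Y$. This is a closed set of dimension at most $\dim Y-1$, whereas $\Trop Y$ has pure dimension $\dim Y$. We can therefore choose a rational $w'$ near $w$ for which $B$ is not symmetric. For an integral positive multiple of $w'$ we obtain $\deg\Delta_B<\vol B$, which contradicts (a).\qed

\end{document}
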